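\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\Upsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\tn}{\tilde n}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\inner}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the convergence rates of\\
Kernel Conjugate Gradient regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the convergence rates obtained by Blanchard and Kr\"amer for
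kernel least squares regression by conjugate gradients with a discrepancy stopping rule.
The estimator, the thresholds and the range of norms are unchanged, and the constants are
explicit. The key is an elementary inequality which bounds the residual just before
stopping by the residual of gradient flow, at a time determined by the stopped iterate.
It yields a deterministic error bound that involves no source condition. The rates follow
from this one bound, whether or not the regression function lies in the reproducing
kernel Hilbert space. Beyond the spectral theorem, the only result we quote is
Bernstein's inequality in Hilbert space.
\end{abstract}

\section{Introduction}

\subsection{Setting}

Let $(X_i,Y_i)$, $1\le i\le n$, be independent copies of a pair $(X,Y)$ with values in
$\cX\times\R$, and let $\nu$ be the law of $X$. We wish to estimate
$f^*(x)=\E[Y\mid X=x]$, an element of $\cL^2(\nu)$. Given a positive semidefinite kernel
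$k$ on $\cX$, write $k_x=k(x,\cdot)$ and
\[
K_n=\frac1n\big(k(X_i,X_j)\big)_{i,j\le n},\qquad \Y=(Y_1,\dots,Y_n)^\top .
\]
To a vector $\alpha\in\R^n$ we attach a function and a seminorm,
\[
f_\alpha=\frac1n\sum_{i=1}^n\alpha_ik_{X_i},\qquad
\norm{\alpha}_{K_n}^2=\frac1n\,\alpha^\top K_n\alpha .
\]
The $m$-th iterate of kernel conjugate gradient (CG) is $f_m=f_{\wh\alpha_m}$, where
$\wh\alpha_0=0$ and
\begin{equation}\label{eq:cg}
\wh\alpha_m\ \text{ minimizes }\ \norm{\Y-K_n\alpha}_{K_n}\ \text{ over }\
\alpha\in\operatorname{span}\{\Y,K_n\Y,\dots,K_n^{m-1}\Y\}.
\end{equation}
\citet{BK16} proved that stopping once the residual falls below a suitable threshold
gives the minimax rates of convergence, up to a logarithm of the confidence level. The
purpose of this paper is to prove their two theorems by a much shorter argument.

\subsection{Relation to existing work}

The analysis of CG as a regularization method goes back to \citet{Nem86}; the standard
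account is \citet{Han95}. One writes the residual of the $m$-th iterate as a polynomial
$p_m$ of the operator, applied to the data. Let $R_m$ be its norm and let
$a_m=|p_m'(0)|$. The error is under control when both $R_m$ and $a_m$ are bounded from
above. An inequality of Nemirovskii turns a lower bound on $R_m$ into an upper bound on
$a_m$. At the stopping index, however, a lower bound is available only for $R_{m-1}$.
This controls $a_{m-1}$, and the increment $a_m-a_{m-1}$ needs a separate argument.
Hanke's version of that argument uses a second family of orthogonal polynomials, a
comparison between the zeros of the two families, and a Christoffel--Darboux identity.
\citet{BK16} carry out this scheme twice, for targets inside and outside the Hilbert
space. It is also the basis of the later extensions to random projections \citep{LC21},
functional regression \citep{GSS23} and rational Krylov spaces \citep{Kin26}.

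\citet{HR24} avoid the increment by interpolating between iterates and stopping when the
residual equals the threshold, which gives a different estimator. They also observe that
$p_m(t)\le e^{-a_mt}$ up to the first zero of $p_m$. There and in \citet{HRS25}, this
leads to comparisons between CG and gradient flow.

We keep the ordinary iterates and bound $R_{m-1}$ directly in terms of $a_m$. For CG
applied to an equation $Af=b$, Lemma~\ref{le:key} states that
\begin{equation}\label{eq:intro}
R_{m-1}\le\sqrt3\,\big\|e^{-a_mA/3}\,b\big\| .
\end{equation}
Its proof divides $p_m$ by the linear factor belonging to its smallest zero. This device
is Nemirovskii's. As we recall it, the quotient also serves as a competitor at step $m-1$
in the version of his argument given by \citet{Pla98}, in the case where $a_m$ is much
larger than $a_{m-1}$, and we claim no novelty for that choice. The use of exponential
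bounds is in the spirit of \citet{HR24}. Our contribution is the unconditional
inequality \eqref{eq:intro}, which we have not seen elsewhere, and the reduction of both
theorems to the single Proposition~\ref{pr:det}.

The remaining ingredients are standard. Splitting the error at a spectral level of order
$1/a_m$ is part of the classical analysis. Measuring deviations in weighted norms is due
to \citet{CDV07}. Comparison with the population ridge solution is used for instance by
\citet{SZ07}, and the use of unlabeled data follows \citet{CY10}.

\section{Mathematical framework}

\subsection{The kernel and the regularity assumptions}

Let $\cH$ be the reproducing kernel Hilbert space of $k$. Throughout, $k$ is measurable,
$\cH$ is separable, and $k(x,x)\le\kappa$ for all $x$. The integral operator
$Kh=\int k_x\,h(x)\,d\nu(x)$ on $\cL^2(\nu)$ is then nonnegative, with trace at most
$\kappa$. Its negative powers are taken on the closure of its range. Put
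$\cN(\lambda)=\operatorname{tr}\big(K(K+\lambda)^{-1}\big)$. For $r,\rho>0$, $s\in(0,1)$
and $D\ge1$, the source and effective dimension conditions are
\begin{align*}
\textbf{SC}(r,\rho):&\quad f^*=K^ru\ \text{ for some $u$ with }\
\norm{u}_{2,\nu}\le\kappa^{-r}\rho,\\
\textbf{ED}(s,D):&\quad \cN(\lambda)\le D^2(\lambda/\kappa)^{-s}\
\text{ for }\ 0<\lambda\le\kappa .
\end{align*}
We use \textbf{ED} at a single value of $\lambda$, the same one as
\citet{BK16}.\footnote{They print the range as $0<\lambda\le1$, but apply the condition
at a point that can lie anywhere in $(0,\kappa]$. For $\kappa\le1$ their condition
implies ours. For $\kappa>1$ the range has to be read as above: otherwise every kernel of
finite rank would satisfy the condition with $D=1$ and arbitrary $s$ after multiplication
by a large constant, an operation which leaves the rest of the problem unchanged.}

\subsection{The noise}

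Let $\eps=Y-f^*(X)$ and $M>0$. Each theorem uses one of two conditions:
\begin{align*}
\textbf{(Bounded)}&\quad |Y|\le M\ \text{ almost surely};\\
\textbf{(Bernstein)}&\quad \E[\eps^p\mid X]\le\tfrac12\,p!\,M^p\
\text{ almost surely, for every integer }p\ge2 .
\end{align*}

\section{Convergence rates}

For a threshold $\Omega>0$, let $\wh m$ be the smallest $m\ge0$ with
$\norm{\Y-K_n\wh\alpha_m}_{K_n}<\Omega$, and set $\wh f=f_{\wh m}$. The two results below
are those of \citet{BK16}, with explicit constants. The first treats the inner case
$r\ge\frac12$, in which $f^*$ has a representative in $\cH$. We use the convention
$0^0=1$.

\begin{theorem}\label{th:inner}
Assume {\bf (Bernstein)}, {\bf ED}$(s,D)$, and {\bf SC}$(r,\rho)$ with $r\ge\frac12$. Let
$\tau>\frac32$, $\gamma\in(0,1)$, $n\ge16D^2\log^2(6/\gamma)$, and
\[
\Omega=\tau M\sqrt\kappa
\left(\frac{4D}{\sqrt n}\log\frac6\gamma\right)^{\frac{2r+1}{2r+s}} .
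\]
With probability at least $1-\gamma$, simultaneously for all $\theta\in[0,\frac12]$,
\[
\big\|K^{-\theta}(\wh f-f^*)\big\|_{2,\nu}\le c(r,\tau)\,(\rho+M)\,\kappa^{-\theta}
\left(\frac{4D}{\sqrt n}\log\frac6\gamma\right)^{\frac{2(r-\theta)}{2r+s}},
\]
where $c(r,\tau)=120\big(\tau+(r-\frac12)^{r-\frac12}\big)$.
\end{theorem}

In the outer case $r<\frac12$, the design is extended by independent unlabeled points
$X_{n+1},\dots,X_{\tn}$ with law $\nu$. The algorithm and the stopping rule are applied
to all $\tn$ points, with the response vector
$\frac{\tn}{n}(Y_1,\dots,Y_n,0,\dots,0)^\top$.

\begin{theorem}\label{th:outer}
Assume {\bf (Bounded)}, {\bf ED}$(s,D)$, and {\bf SC}$(r,\rho)$ with $r<\frac12$ and
$r+s\ge\frac12$. Let $\tau>6$, $\gamma\in(0,1)$, $n\ge16D^2\log^2(4/\gamma)$,
$\tn\ge n^{\frac{1+s}{2r+s}}$, and
\[
\Omega=\tau\max(\rho,M)\sqrt\kappa
\left(\frac{4D}{\sqrt n}\log\frac6\gamma\right)^{\frac{2r+1}{2r+s}} .
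\]
With probability at least $1-\gamma$, simultaneously for all $\theta\in[0,r]$,
\[
\big\|K^{-\theta}(\wh f-f^*)\big\|_{2,\nu}\le 270\,\tau\,(\rho+M)\,\kappa^{-\theta}
\left(\frac{4D}{\sqrt n}\log\frac4\gamma\right)^{\frac{2(r-\theta)}{2r+s}} .
\]
\end{theorem}

\section{Discussion}

{\em Comparison of proofs.} Three things account for the savings. First,
\eqref{eq:intro} involves only one residual polynomial, so there is no need for a second
orthogonal family, interlacing of zeros, or the Christoffel--Darboux identity. Second,
the deterministic bound holds for any comparison function $g$ that fits the data well
enough, and the inner and outer cases are just two choices of $g$. Third, regularity
enters that bound only through $\|e^{-A/\lambda}g\|$, and exponentials are easy to
perturb. This removes the operator inequalities for fractional powers, the distinction
between $r\le\frac32$ and $r>\frac32$, and one of the three concentration events of the
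original inner case.

{\em Size of the threshold.} Proposition~\ref{pr:det} asks for a threshold of at least
twice the noise level, whereas the classical deterministic theory allows any factor
greater than one. We do not recover that feature. Nothing is lost in the two theorems,
because the deviation bounds leave enough room: the proofs work for $\tau\ge\sqrt2$ and
$\tau\ge4\sqrt2$ respectively.

{\em Scope.} As in the original results, the threshold depends on the regularity
parameters, and we do not address adaptivity. \citet{LC21} obtain rates in the outer case
without unlabeled data, for a threshold with an unspecified constant. That extension is
not reproved here.

\section{Proofs}

\subsection{Setup and deviation bounds}\label{se:setup}

Replacing $k$ by $k/\kappa$ leaves the functions $f_m$ unchanged, divides the residual
norms by $\sqrt\kappa$, and divides $K$ by $\kappa$. The assumptions and the conclusions
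then take the form they have for $\kappa=1$. We therefore assume $\kappa=1$. Let
$\ell=\log(6/\gamma)$ and $\tn=n$ in the inner case, and $\ell=\log(4/\gamma)$ in the
outer case. Define
\begin{equation}\label{eq:lambda}
\lambda=\left(\frac{4D\ell}{\sqrt n}\right)^{\frac2{2r+s}}\in(0,1],
\qquad\text{so that}\qquad n=16D^2\ell^2\lambda^{-2r-s}.
\end{equation}
Both theorems assert an error of order $\lambda^{r-\theta}$. Norms without a subscript
are Hilbert space norms (those of $\cH$ in the statistical setting) or operator norms.

Let $T:\cH\to\cL^2(\nu)$ be the inclusion, so that $K=TT^*$ and
$S:=T^*T=\E[k_X\otimes k_X]$. Let $\sigma_j\in(0,1]$ be the positive eigenvalues of $S$.
Choose orthonormal eigenvectors $\psi_j$ of $S$ and $\phi_j$ of $K$ with
$T\psi_j=\sigma_j^{1/2}\phi_j$. The source condition reads
\[
f^*=\sum_j\sigma_j^ru_j\phi_j,\qquad\sum_ju_j^2\le\rho^2 .
\]
For $h\in\cH$ and $\theta\in[0,\frac12]$, we have
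$\sigma_j^{1-2\theta}\le\lambda^{-2\theta}(\sigma_j+\lambda)$ and therefore
\begin{equation}\label{eq:norms}
\big\|K^{-\theta}Th\big\|_{2,\nu}
=\Big(\sum_j\sigma_j^{1-2\theta}\inner{h,\psi_j}^2\Big)^{1/2}
\le\lambda^{-\theta}\big\|(S+\lambda)^{1/2}h\big\| .
\end{equation}

The empirical quantities are
\[
A=\frac1{\tn}\sum_{i=1}^{\tn}k_{X_i}\otimes k_{X_i},\qquad
b=\frac1n\sum_{i=1}^nY_ik_{X_i}.
\]
The range of $A$ is spanned by the $k_{X_i}$, so it contains $b$. In both cases, the map
$\alpha\mapsto f_\alpha$ sends the response vector to $b$, turns multiplication by the
kernel matrix into $A$, and turns the seminorm into the norm of $\cH$. Thus \eqref{eq:cg}
says that
\begin{equation}\label{eq:cgH}
f_m\ \text{ minimizes }\ \norm{b-Af}\ \text{ over }\
f\in\operatorname{span}\{b,Ab,\dots,A^{m-1}b\},
\end{equation}
and $\wh m$ is the first index with $R_m:=\norm{b-Af_m}<\Omega$. Since $A$ is invertible
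on its finite-dimensional range, $f_m$ is unique and $R_m=0$ for large $m$.

We use Bernstein's inequality in the following form
(\citealp{PS86}; \citealp{Yur95}, Theorem~3.3.4). If $\xi_1,\dots,\xi_N$ are independent
copies of a centered random element $\xi$ of a separable Hilbert space, and
\begin{equation}\label{eq:mom}
\E\norm{\xi}^p\le\tfrac12\,p!\,V^2L^{p-2}\qquad\text{for all integers }p\ge2,
\end{equation}
then their average $\bar\xi$ satisfies
$\mathbb P(\|\bar\xi\|\ge x)\le2\exp\big(-Nx^2/(2V^2+2Lx)\big)$ for $x>0$. In particular,
$\|\bar\xi\|\le V\sqrt{2\ell/N}+2L\ell/N$ with probability at least $1-2e^{-\ell}$.

\begin{lemma}\label{le:conc}
Let $\eta=\frac1n\sum_{i\le n}(Y_i-f^*(X_i))\,k_{X_i}$ in the inner case, and
$\eta=b-T^*f^*$ in the outer case. Under the assumptions of the corresponding theorem,
with probability at least $1-\gamma$,
\begin{equation}\label{eq:event}
\big\|(S+\lambda)^{-1/2}\eta\big\|\le\tfrac12M\lambda^r
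\qquad\text{and}\qquad
\big\|(S+\lambda)^{-1/2}(S-A)\big\|\le\tfrac12\lambda^{\max(r,1/2)} .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:mom} holds with $V=BD\lambda^{-s/2}$ and $L=2B\lambda^{-1/2}$, and
that $N\ge16D^2\ell^2\lambda^{-2\beta-s}$ for some $\beta\ge\frac12-s$. As $D\ge1$,
$\lambda\le1$ and $\ell\ge\log4$, with probability at least $1-2e^{-\ell}$ we have
\begin{equation}\label{eq:bern}
\|\bar\xi\|\le B\lambda^\beta
\left(\frac1{\sqrt{8\ell}}+\frac{\lambda^{\beta+s-1/2}}{4\ell}\right)
\le\tfrac12B\lambda^\beta .
\end{equation}

Put $z=(S+\lambda)^{-1/2}k_X$. Then $\norm z\le\lambda^{-1/2}$ and
$\E\norm z^2=\cN(\lambda)\le D^2\lambda^{-s}$. If $\norm\zeta\le B\norm z$, then
$\xi=\zeta-\E\zeta$ has $\norm\xi\le L$ and $\E\norm\xi^2\le V^2$, so \eqref{eq:mom}
holds. This applies with $B=1$ to $\zeta=z\otimes k_X$, in the Hilbert--Schmidt norm.
Under {\bf (Bounded)} it also applies with $B=M$ to $\zeta=Yz$. Under {\bf (Bernstein)}
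we have $\E[|\eps|^p\mid X]\le\frac12p!\,M^2(2M)^{p-2}$; for odd $p$, use Cauchy--Schwarz
between the moments of order $p-1$ and $p+1$. Hence the centered element $\xi=\eps z$
satisfies \eqref{eq:mom} with $B=M$.

By \eqref{eq:lambda}, we may apply \eqref{eq:bern} with $N=n$ and $\beta=r$. This gives
the first bound in both cases, and the second bound in the inner case. In the outer case,
\[
\tn\ge\big(16D^2\ell^2\lambda^{-2r-s}\big)^{\frac{1+s}{2r+s}}
\ge16D^2\ell^2\lambda^{-1-s},
\]
so the second bound follows with $N=\tn$ and $\beta=\frac12$. The total probability of
failure is at most $4e^{-\ell}\le\gamma$.
\end{proof}

\subsection{Deterministic analysis of CG}

In the next two statements, $A$ is any nonnegative self-adjoint operator of finite rank
on a Hilbert space, $b$ lies in its range, and $f_m$ is given by \eqref{eq:cgH}. Write
$f_m=q_m(A)b$ with $\deg q_m<m$, and put $p_m(t)=1-tq_m(t)$; for $m=0$ this means $q_0=0$
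and $p_0=1$. Then $R_m=\norm{p_m(A)b}$ is the minimum of $\norm{P(A)b}$ over polynomials
$P$ of degree at most $m$ with $P(0)=1$.

\begin{lemma}[The previous residual]\label{le:key}
Let $m\ge1$ and $R_{m-1}>0$. Then $p_m(t)=\prod_{j=1}^m(1-t/x_j)$ with
$0<x_1<\dots<x_m$, and, with $a_m=\sum_j1/x_j$,
\[
R_{m-1}\le\sqrt3\,\big\|e^{-a_mA/3}\,b\big\| .
\]
\end{lemma}

\begin{proof}
Write $p=p_m$ and $[\varphi]=\inner{b,\varphi(A)b}$. This is the integral of $\varphi$
against a positive measure with finite support $\Sigma\subset(0,\infty)$. The set
$\Sigma$ has at least $m$ points, since otherwise $\prod_{x\in\Sigma}(1-t/x)$ would give
$R_{m-1}=0$. The normal equations of \eqref{eq:cgH} are
\begin{equation}\label{eq:orth}
[\,t\,p\,h\,]=0\qquad\text{for every polynomial $h$ of degree less than $m$.}
\end{equation}

The factorization is classical. Let $h$ be the product of the factors $1-t/x$ over the
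points $x>0$ at which $p$ changes sign, so that $ph\ge0$ on $(0,\infty)$. If $\deg h<m$,
then \eqref{eq:orth} forces $p$ to vanish on $\Sigma$. Having degree at most $m$, the
polynomial $p$ then has $m$ simple positive zeros, contradicting $\deg h<m$. Hence
$\deg h=m$ and $p=h$.

Now let $Q=\prod_{j\ge2}(1-t/x_j)$, which has degree $m-1$ and $Q(0)=1$. Since
$Q=p+tQ/x_1$, equation \eqref{eq:orth} gives $[pQ]=[p^2]\ge0$. By the minimality of
$R_{m-1}$,
\[
R_{m-1}^2\le[Q^2]\le[Q^2+2pQ]
=3\,\Big[\Big(1-\frac{2t}{3x_1}\Big)\prod_{j\ge2}\Big(1-\frac t{x_j}\Big)^2\Big].
\]
We claim that the function in the last bracket is at most $e^{-2a_mt/3}$ for all $t\ge0$,
which proves the lemma. For $t\ge\frac32x_1$ the function is nonpositive. For smaller
$t$, every ratio $y=t/x_j$ lies in $[0,\frac32]$, and on this interval
\[
0\le1-\tfrac23y\le e^{-2y/3}\qquad\text{and}\qquad(1-y)^2\le e^{-2y/3}.
\]
Indeed, $(1-y)^2\le e^{-2y}$ for $y\le1$, and $(1-y)^2\le\frac14\le e^{-1}$ for
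$1\le y\le\frac32$. Multiplying over $j$ proves the claim.
\end{proof}

\begin{proposition}[The error at the stopping index]\label{pr:det}
Let $\Omega>0$, and let $\wh f$ be the first iterate with $R_m<\Omega$. If $\lambda>0$
and $g$ satisfy $\|(A+\lambda)^{-1/2}(b-Ag)\|\le\Omega/(2\sqrt\lambda)$, then
\[
\big\|(A+\lambda)^{1/2}(\wh f-g)\big\|
\le80\left(\frac\Omega{\sqrt\lambda}+\sqrt\lambda\,\big\|e^{-A/\lambda}g\big\|\right).
\]
\end{proposition}

\begin{proof}
Dividing $A$, $b$ and $\Omega$ by $\lambda$ does not change $\wh f$, and reduces the
statement to the case $\lambda=1$. We can then write
\[
b=Ag+(A+1)^{1/2}v,\qquad\norm v\le\Omega/2,\qquad g=e^Aw .
\]
Let $m$ be the stopping index, and let $p,q,a$ stand for $p_m,q_m,a_m$, with $a_0=0$. If
$m\ge1$, then $R_{m-1}\ge\Omega$ and Lemma~\ref{le:key} applies.

{\bf First step: bounding $a$.} Suppose that $a>6$. For all $t\ge0$ we have
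$(t+1)^{1/2}e^{-at/3}\le1$ and $te^te^{-at/3}\le te^{-at/6}\le6/(ea)$. Hence
\[
\Omega\le R_{m-1}\le\sqrt3\,\big\|e^{-aA/3}b\big\|
\le\sqrt3\left(\frac\Omega2+\frac{6\norm w}{ea}\right),
\]
which gives $a\Omega\le30\norm w$. Whatever the value of $a$, we conclude that
\begin{equation}\label{eq:a}
a\Omega\le6\Omega+30\norm w .
\end{equation}

{\bf Second step: bounding the error.} Let $F$ be the spectral projector of $A$ for the
interval $J=[0,1/(1+a)]$. For $t\in J$, the numbers $t/x_j$ are nonnegative with sum
$at\le1$, so $0\le1-at\le p(t)\le1$. Thus $|p|\le1$ and $|q|\le a$ on $J\subset[0,1]$.
From $\wh f-g=q(A)(A+1)^{1/2}v-p(A)e^Aw$ we get
\[
\big\|F(A+1)^{1/2}(\wh f-g)\big\|\le2a\norm v+\sqrt2\,e\norm w\le a\Omega+4\norm w .
\]
For $t>1/(1+a)$ we have $(t+1)^{1/2}/t\le(t+1)/t\le2+a$. From
$A(\wh f-g)=(A\wh f-b)+(A+1)^{1/2}v$ we get
\[
\big\|(1-F)(A+1)^{1/2}(\wh f-g)\big\|\le(2+a)(R_m+\norm v)\le\tfrac32(2+a)\Omega .
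\]
By \eqref{eq:a}, the sum of the two bounds is at most $18\Omega+79\norm w$.
\end{proof}

We return to the notation of Section~\ref{se:setup}. For the rest of the paper we work on
the event \eqref{eq:event}.

\begin{corollary}\label{co:pop}
If $g\in\cH$ satisfies $\|(S+\lambda)^{-1/2}(b-Ag)\|\le\Omega/\sqrt{8\lambda}$, then for
all $\theta\in[0,\frac12]$,
\[
\big\|K^{-\theta}T(\wh f-g)\big\|_{2,\nu}\le120\,\lambda^{-\theta}
\left(\frac\Omega{\sqrt\lambda}+\sqrt\lambda\,\big\|e^{-A/\lambda}g\big\|\right).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:event}, $\|(S+\lambda)^{-1/2}(S-A)(S+\lambda)^{-1/2}\|\le\frac12$, and so
$S+\lambda\preceq2(A+\lambda)$. Therefore $(S+\lambda)^{1/2}(A+\lambda)^{-1/2}$ and its
adjoint have norm at most $\sqrt2$. The bound on the adjoint gives the hypothesis of
Proposition~\ref{pr:det}. The bound on the operator itself, together with
\eqref{eq:norms}, turns the conclusion of that proposition into the claim.
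\end{proof}

\subsection{Proof of Theorem~\ref{th:inner}}

Here $\Omega=\tau M\lambda^{r+1/2}$. Put $\mu=r-\frac12$ and
$g=\sum_j\sigma_j^\mu u_j\psi_j$. Then $Tg=f^*$, $\norm g\le\rho$, and $b-Ag=\eta$ almost
surely. Since $\tau\ge\sqrt2$, the first bound in \eqref{eq:event} shows that
Corollary~\ref{co:pop} applies. It remains to estimate $\|e^{-A/\lambda}g\|$.

As $\sigma^\mu e^{-\sigma/\lambda}\le(\mu\lambda)^\mu$ for $\sigma>0$, we have
$\|e^{-S/\lambda}g\|\le\mu^\mu\rho\lambda^\mu$. To pass from $S$ to $A$, integrate the
derivative of $t\mapsto e^{-(1/\lambda-t)A}e^{-tS}$, which gives Duhamel's formula
\[
e^{-S/\lambda}-e^{-A/\lambda}=\int_0^{1/\lambda}e^{-(1/\lambda-t)A}(A-S)\,e^{-tS}\,dt .
\]
For $0<t\le1/\lambda$ and $\sigma\ge0$, we have
$t(\sigma+\lambda)\le t\sigma+1\le e^{2t\sigma}$, so that
$\|(S+\lambda)^{1/2}e^{-tS}\|\le t^{-1/2}$. Combining this with the adjoint form of the
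second bound in \eqref{eq:event},
\[
\big\|e^{-S/\lambda}-e^{-A/\lambda}\big\|
\le\tfrac12\lambda^r\int_0^{1/\lambda}t^{-1/2}\,dt=\lambda^\mu .
\]
Hence $\|e^{-A/\lambda}g\|\le(1+\mu^\mu)\rho\lambda^\mu$, and Corollary~\ref{co:pop}
yields
\[
\big\|K^{-\theta}(T\wh f-f^*)\big\|_{2,\nu}
\le120\big(\tau M+(1+\mu^\mu)\rho\big)\lambda^{r-\theta}
\le120(\tau+\mu^\mu)(\rho+M)\,\lambda^{r-\theta}.
\]
By \eqref{eq:lambda}, this is the assertion. \qed

\subsection{Proof of Theorem~\ref{th:outer}}

Here $\Omega=\tau_1\max(\rho,M)\lambda^{r+1/2}$ with $\tau\le\tau_1\le2\tau$. Indeed,
$\log(6/\gamma)/\log(4/\gamma)$ lies in $[1,1.3]$, and $\frac{2r+1}{2r+s}\le2$ because
$r+s\ge\frac12$. Take
\[
g=(S+\lambda)^{-1}T^*f^*=\sum_j\frac{\sigma_j^{r+1/2}}{\sigma_j+\lambda}\,u_j\psi_j,
\qquad\text{so that}\qquad
f^*-Tg=\sum_j\frac{\lambda\sigma_j^r}{\sigma_j+\lambda}\,u_j\phi_j .
\]
For $y\in[0,1]$ we have $\sigma^y/(\sigma+\lambda)\le\lambda^{y-1}$. With $y=r+\frac12$
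and $y=r-\theta$, this gives
\begin{equation}\label{eq:ridge}
\norm g\le\rho\lambda^{r-1/2},\qquad
\big\|K^{-\theta}(f^*-Tg)\big\|_{2,\nu}\le\rho\lambda^{r-\theta}.
\end{equation}
Since $T^*f^*=Sg+\lambda g$, we have $b-Ag=\eta+\lambda g+(S-A)g$. By \eqref{eq:event}
and \eqref{eq:ridge},
\[
\big\|(S+\lambda)^{-1/2}(b-Ag)\big\|
\le\tfrac12M\lambda^r+\tfrac32\sqrt\lambda\norm g
\le2\max(\rho,M)\lambda^r\le\frac\Omega{\sqrt{8\lambda}},
\]
where the last step uses $\tau_1\ge4\sqrt2$. Now apply Corollary~\ref{co:pop} with the
trivial bound $\|e^{-A/\lambda}g\|\le\norm g$, and add the approximation error from
\eqref{eq:ridge}:
\[
\big\|K^{-\theta}(T\wh f-f^*)\big\|_{2,\nu}
\le\big(240\,\tau\max(\rho,M)+121\rho\big)\lambda^{r-\theta}
\le270\,\tau(\rho+M)\,\lambda^{r-\theta}.
\]
By \eqref{eq:lambda}, this is the assertion. \qed

\end{document}
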